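\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypotheses}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfl}{\mathfrak{l}}
\newcommand{\jac}{{\mathsf j}_{A,H}}
\newcommand{\arr}{{\mathsf a}_{A,H}}
\newcommand{\eqk}{=_{\Bbbk^{\times}}}

\begin{document}

\title[The Jacobian and the discriminant]
{A short construction of the Jacobian, reflection arrangement
and discriminant of a reflection Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

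\begin{abstract}
Kirkman and Zhang showed that a reflection Hopf algebra acting on a
noetherian Artin-Schelter regular domain has a Jacobian, a reflection
arrangement and a discriminant. We give a short proof of their theorem,
based on the Hom-tensor adjunction and Nakayama's lemma.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

By the theorem of Shephard, Todd and Chevalley, the finite linear groups
whose invariants in ${\mathbb C}[x_1,\dots,x_n]$ form a polynomial ring
are the reflection groups. For such a group, the semi-invariants of
characters $\det^{-1}$ and $\det$ are free modules of rank one over the
invariants. The first is generated by the Jacobian determinant of the
basic invariants, and the second by the equation of the arrangement of
reflecting hyperplanes \cite{Ste, Sta}. The product of these two
generators is the discriminant.

Kirkman and Zhang \cite{KZ} extended this picture to semisimple Hopf
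algebras acting on Artin-Schelter regular algebras, building on the study
of dual reflection groups in \cite{KKZ2}. The purpose of this paper is to
give a simpler proof of their main theorem.

Throughout, $\Bbbk$ is a field, and $x\eqk y$ means that $x$ is a nonzero
scalar multiple of $y$.

\begin{hypothesis}
\label{hyp0.1}
We work in the following setting:
\begin{enumerate}
\item[(a)]
$A$ is a noetherian Artin-Schelter regular domain
{\rm [Definition \ref{def1.1}]},
\item[(b)]
$H$ is a finite dimensional semisimple Hopf algebra,
\item[(c)]
$A$ is a left $H$-module algebra, and the action preserves degrees,
\item[(d)]
the fixed subring $R:=A^H$ is Artin-Schelter regular.
\end{enumerate}
\end{hypothesis}

In \cite[Hypotheses 0.1]{KZ} the field is also algebraically closed and
the action is inner-faithful; $H$ is then called a {\it reflection Hopf
algebra}. We need neither assumption. For an algebra homomorphism
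$g:H\to\Bbbk$, that is, a grouplike element of $H^*$, put
\begin{equation}
\label{E0.1.1}\tag{E0.1.1}
A_g:=\{x\in A\mid h\cdot x=g(h)x \text{ for all } h\in H\}.
\end{equation}
Equivalently, $A_g$ consists of those $x$ that the $H^*$-coaction sends
to $x\otimes g$. Let $\hdet:H\to\Bbbk$ be the homological determinant of
the action [Definition \ref{def1.3}].

\begin{theorem}[Corollary \ref{cor2.3} and Theorem \ref{thm3.2}(2)]
\label{thm0.2}
Under Hypotheses \ref{hyp0.1} the following hold.
\begin{enumerate}
\item[(1)]
$A_{\hdet^{-1}}=R\,\jac=\jac R$ for a nonzero element $\jac$, which is
determined up to a nonzero scalar. This module is free of rank one on
each side.
\item[(2)]
$A_{\hdet}=R\,\arr=\arr R$ for a nonzero element $\arr$, which is
determined up to a nonzero scalar. This module is free of rank one on
each side.
\item[(3)]
Both $\jac\,\arr$ and $\arr\,\jac$ lie in $R$, and
$\jac\,\arr\eqk\arr\,\jac$.
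\end{enumerate}
\end{theorem}

This is \cite[Theorem 0.2]{KZ}. The elements $\jac$, $\arr$ and
$\jac\,\arr$ are the {\it Jacobian}, the {\it reflection arrangement} and
the {\it discriminant} of the action. The proof in \cite{KZ}, which is
the only earlier one we know in this generality, has four stages:
\begin{enumerate}
\item[(a)]
Freeness of $A$ over $R$, which is quoted from \cite[Lemma 3.3]{KKZ2}.
\item[(b)]
Existence of the Jacobian \cite[Theorem 2.4]{KZ}. This compares local
cohomology over $A$ and over $R$, and uses the description of its dual as
an equivariant invertible bimodule \cite{KKZ1, RRZ}.
\item[(c)]
Factorizations of the Jacobian, found by following projections and
multiplication maps through local cohomology \cite[Lemma 3.7(1--8)]{KZ}.
\item[(d)]
Normality of the Jacobian in $\bigoplus_g A_g$, and a computation with
intersections of ideals that gives part (3)
\cite[Lemmas 3.7(9) and 3.4]{KZ}.
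\end{enumerate}

We replace the homological arguments in (a), (b) and (c) by one
statement. It is proved by applying $\Hom_R(A,-)$ to an injective
resolution of $R$ and looking at the socle of the resulting complex.

\begin{theorem}[Theorem \ref{thm2.1}]
\label{thm0.3}
Under Hypotheses \ref{hyp0.1}, $A$ is a free left $R$-module, and
$\Hom_R(A,R)$ is a free left $A$-module on one homogeneous generator,
on which $H$ acts by $\hdet$.
\end{theorem}

A few lines of algebra then give the following factorization, which
contains \cite[Theorem 0.6]{KZ}.

\begin{theorem}[Theorem \ref{thm3.2}(1)]
\label{thm0.4}
Under Hypotheses \ref{hyp0.1}, there is an element $w\in A$ such that
$\arr\, w\eqk\jac\eqk w\,\arr$.
\end{theorem}

Because the same cofactor $w$ occurs on both sides, stage (d) is not
needed: both products in Theorem \ref{thm0.2}(3) are scalar multiples of
$\arr\, w\,\arr$.

Apart from textbook facts on homological algebra and Hopf algebras, the
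only result we quote for the proof is that $A$ is a noetherian
$R$-module. We do not use local duality, dualizing complexes, Nakayama
automorphisms or the Auslander-Buchsbaum formula. Local cohomology
appears only in recalling the definition of $\hdet$.

Several ingredients have predecessors. The closest is the work of Zhu.
When $R$ is central and ${\rm char}\,\Bbbk=0$, he proves that $A$ is a
Frobenius $R$-algebra \cite[Lemma 3.5]{Zhu}, using rigid dualizing
complexes and following \cite{BGS}. He applies this to the Jacobian, but
takes Theorem \ref{thm0.2} from \cite{KZ}. The $A$-module isomorphism in
Theorem \ref{thm0.3} can also be extracted from local duality \cite{VdB},
and Lemma \ref{lem1.5} adapts a familiar commutative argument comparing
Bass numbers with Betti numbers; see \cite{Fo}. The statements of Lemmas
\ref{lem2.2} and \ref{lem3.1} are in
\cite[Lemmas 1.5(6) and 3.7(8)]{KZ}, and go back to \cite{KKZ2} for dual
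reflection groups. Our contribution is the direct route to these
statements, and from them to Theorem \ref{thm0.2}(3).

Section \ref{sec1} fixes notation and proves a lemma on complexes. The
Jacobian and the reflection arrangement are constructed in Section
\ref{sec2}, and the discriminant in Section \ref{sec3}. Section
\ref{sec4}, which is not needed for the proof, has two examples showing
the limits of Theorem \ref{thm0.2}.

\section{Preliminaries}
\label{sec1}

Modules are graded left modules unless we say otherwise. Injectivity is
meant in the graded category, and $\Hom$ is the sum of the spaces of
homogeneous maps of all degrees. A module $M$ is {\it left bounded} if
it vanishes in all sufficiently negative degrees. Over a connected graded
algebra $A$, Nakayama's lemma says that such a module is zero if
$\Bbbk\otimes_A M=0$, where $\Bbbk=A/A_{\geq1}$. In particular, finitely
generated graded projective $A$-modules have homogeneous bases.

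\begin{definition}
\label{def1.1}
A connected graded algebra $A$ is {\it Artin-Schelter regular} (or
{\it AS regular}) of dimension $d$ if it has global dimension $d<\infty$
and finite Gelfand-Kirillov dimension, and, on each side,
$\Ext^i_A(\Bbbk,A)=0$ for $i\neq d$ and
$\Ext^d_A(\Bbbk,A)\cong\Bbbk(\bfl)$ for an integer $\bfl$.
\end{definition}

From now until the end of Section \ref{sec3} we assume Hypotheses
\ref{hyp0.1}. We use the following finiteness theorem
\cite[Corollary 4.3.5 and Theorem 4.4.2]{Mo}: {\it if a finite
dimensional semisimple Hopf algebra acts on a noetherian algebra, then
the fixed subring is noetherian, and the algebra is a finitely generated
module over it on each side.}

\begin{notation}[$G$, $p_g$, $G_0$]
\label{not1.2}
Let $S$ be the antipode of $H$, which is bijective, and write
$\Delta(h)=\sum h_1\otimes h_2$. The algebra homomorphisms $H\to\Bbbk$
form a finite group $G$ under convolution, with identity $\epsilon$ and
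with $g^{-1}=g\circ S=g\circ S^{-1}$. For $g\in G$, let $\Bbbk_g$ be the
corresponding $H$-module. For any $H$-module $M$, define $M_g$ as in
\eqref{E0.1.1}. For $g,\chi\in G$ we have
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
(M\otimes\Bbbk_\chi)_{g\chi}=M_g\otimes\Bbbk_\chi .
\end{equation}
Indeed, the inclusion $\supseteq$ is immediate, and tensoring with
$\Bbbk_{\chi^{-1}}$ gives the other one.

Since $H$ is semisimple, there is a central idempotent $p_g\in H$ with
$g(p_g)=1$ and $hp_g=g(h)p_g$ for all $h\in H$. It projects $A$ onto
$A_g$. As $H$ acts on $A$ by graded $R$-bimodule maps, $A_g$ is a graded
$R$-bimodule summand of $A$. Also $A_\epsilon=R$ and
$A_gA_{g'}\subseteq A_{gg'}$. Since $A$ is a domain, the set
$$G_0:=\{g\in G\mid A_g\neq0\}$$
is closed under products, so it is a subgroup of the finite group $G$.
\end{notation}

Recall that an $A\#H$-module is an $A$-module $M$ with a degree
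preserving $H$-action such that
$h\cdot(ax)=\sum(h_1\cdot a)(h_2\cdot x)$. The standard $H$-action on
$\Ext^i_A(A/A_{\geq n},M)$ is obtained as follows. Choose a resolution
$M\to E$ by $A\#H$-modules that are injective over $A$, and take the
cohomology of the $H$-stable subcomplex
$$\Hom_A(A/A_{\geq n},E)=\{x\in E\mid A_{\geq n}x=0\}.$$
An injective resolution over $A\#H$ is one choice of $E$, because $A\#H$
is a free right $A$-module. Every other choice maps to this one
$A\#H$-linearly, so the action does not depend on $E$.

For $\chi\in G$, the module $M\otimes\Bbbk_\chi$, with $A$ acting on the
first factor, is an $A\#H$-module resolved by $E\otimes\Bbbk_\chi$.
Hence, as $H$-modules,
\begin{equation}
\label{E1.2.2}\tag{E1.2.2}
\Ext^i_A(\Bbbk,M\otimes\Bbbk_\chi)\cong
\Ext^i_A(\Bbbk,M)\otimes\Bbbk_\chi .
\end{equation}

\begin{definition}\cite[Definition 3.3]{KKZ1}
\label{def1.3}
The nonzero component of highest degree in
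$\HH^d_{\fm}(A):=\varinjlim\Ext^d_A(A/A_{\geq n},A)$ is one-dimensional,
so $H$ acts on it by some $m\in G$. The {\it homological determinant} is
$\hdet:=m\circ S$. We keep the notation $m=\hdet^{-1}$.
\end{definition}

The following reformulation is well known.

\begin{lemma}
\label{lem1.4}
$H$ acts on $\Ext^d_A(\Bbbk,A)$ by $m$.
\end{lemma}

\begin{proof}
The composition factors of $A_{\geq1}/A_{\geq n}$ are copies of $\Bbbk$
in positive degrees, so $\Ext^*_A(A_{\geq1}/A_{\geq n},A)$ lies in
degrees $<-\bfl$. By the long exact sequence, the $H$-linear map
$\Ext^d_A(\Bbbk,A)\to\Ext^d_A(A/A_{\geq n},A)$ is bijective in degrees
$\geq-\bfl$. In the limit it identifies $\Ext^d_A(\Bbbk,A)$ with the
highest component of $\HH^d_{\fm}(A)$.
\end{proof}

The next lemma recognizes the module $A$ from the socle of an injective
resolution.

\begin{lemma}
\label{lem1.5}
Let $J$ be a bounded complex of injective $A$-modules whose cohomology
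modules are left bounded. Suppose that the total cohomology of
$\Hom_A(\Bbbk,J)$ is one-dimensional. Then $J$ has exactly one nonzero
cohomology module, and that module is free of rank one.
\end{lemma}

\begin{proof}
Let $P$ be the minimal free resolution of $_A\Bbbk$. By AS regularity,
$P^\vee:=\Hom_A(P,A)$ is a complex of finitely generated free right
modules in positions $0,\dots,d$, whose only cohomology is $\Bbbk(\bfl)$
in position $d$. The functor
$$T(X):=\Hom_A(P,X)=P^\vee\otimes_AX$$
on bounded complexes preserves quasi-isomorphisms and cones. If
$\HH^i(X)=0$ for $i>p$, then truncating $X$ at $p$ and using right
exactness of $\otimes$ gives a natural isomorphism
\begin{equation}
\label{E1.5.1}\tag{E1.5.1}
\HH^{p+d}(T(X))\cong\Bbbk(\bfl)\otimes_A\HH^p(X).
\end{equation}
By Nakayama's lemma, the right side is nonzero if $\HH^p(X)$ is nonzero
and left bounded. So a bounded complex $X$ with left bounded cohomology
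is acyclic whenever $T(X)$ is.

Since $J$ is a bounded complex of injectives, $T(J)$ is quasi-isomorphic
to $\Hom_A(\Bbbk,J)$. Thus $T(J)$ has one-dimensional total cohomology,
and $J$ is not acyclic. Take $p$ maximal with $\HH^p(J)\neq0$, and choose
a homogeneous cocycle $z\in J^p$ with nonzero image in
$\Bbbk\otimes_A\HH^p(J)$. Let $F$ be the module $A(-\deg z)$ placed in
position $p$, and let $u:F\to J$ send $1$ to $z$.

By \eqref{E1.5.1}, $T(u)$ is nonzero on cohomology. Both $T(F)$ and
$T(J)$ have one-dimensional total cohomology, so $T(u)$ is a
quasi-isomorphism. Hence $T({\rm cone}\,u)$ is acyclic, and so is
${\rm cone}\,u$. Therefore $u$ is a quasi-isomorphism.
\end{proof}

\section{The Jacobian and the Reflection Arrangement}
\label{sec2}

In this section we prove Theorem \ref{thm0.3} and the first two parts of
Theorem \ref{thm0.2}. For a left $R$-module $N$, let $A$ and $H$ act on
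$\Hom_R(A,N)$ by
\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
(a\varphi)(x)=\varphi(xa),\qquad
(h\cdot\varphi)(x)=\varphi(S^{-1}(h)\cdot x).
\end{equation}
This defines an $A\#H$-module, functorially in $N$. Indeed, the identity
$\sum S^{-1}(h_2)h_1=\epsilon(h)1$ gives
\begin{align*}
\sum\big((h_1\cdot a)(h_2\cdot\varphi)\big)(x)
&=\sum\varphi\big((S^{-1}(h_3)\cdot x)\,(S^{-1}(h_2)h_1\cdot a)\big)\\
&=\varphi\big((S^{-1}(h)\cdot x)\,a\big)
=\big(h\cdot(a\varphi)\big)(x).
\end{align*}

\begin{theorem}
\label{thm2.1}
Let $D:=\Hom_R(A,R)$.
\begin{enumerate}
\item[(1)]
$D$ is a free left $A$-module on one homogeneous generator $\tau$.
\item[(2)]
$A$ is a free left $R$-module.
\item[(3)]
$h\cdot\tau=\hdet(h)\,\tau$ for all $h\in H$. As a consequence,
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
D_{g^{-1}}=A_{g^{-1}m}\,\tau\qquad\text{for all } g\in G.
\end{equation}
\end{enumerate}
\end{theorem}

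\begin{proof}
(1) Let $I$ be a finite injective resolution of $_RR$, and put
$J:=\Hom_R(A,I)$. The adjunction $\Hom_A(-,J)\cong\Hom_R(-,I)$ shows that
the terms of $J$ are injective over $A$, and that
\begin{equation}
\label{E2.1.2}\tag{E2.1.2}
\Hom_A(\Bbbk,J)=\{\varphi\in J\mid\varphi(A_{\geq1})=0\}
=\Hom_R(\Bbbk,I).
\end{equation}
Since $R$ is AS regular, this complex has one-dimensional total
cohomology. The modules $\HH^i(J)=\Ext^i_R(A,R)$ are left bounded, because
$_RA$ has a resolution by finitely generated free modules. Finally,
$\HH^0(J)=D$ is nonzero, as it contains the projection
$p_\epsilon:A\to R$. By Lemma \ref{lem1.5}, $D$ is free of rank one and
$\Ext^i_R(A,R)=0$ for all $i>0$.

(2) The minimal free resolution of $_RA$ has finite length, say $q$. Its
differentials have entries in $R_{\geq1}$, so $\Ext^q_R(A,R)\neq0$. By the
vanishing just proved, $q=0$.

(3) The lowest degree component of $D$ is $\Bbbk\tau$, so $H$ acts on
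$\tau$ by some $\chi\in G$. Up to a degree shift, $a\otimes1\mapsto a\tau$
is then an isomorphism $A\otimes\Bbbk_\chi\to D$ of $A\#H$-modules. By
\eqref{E1.2.2} and Lemma \ref{lem1.4}, $H$ acts on the one-dimensional
space $\Ext^d_A(\Bbbk,D)$ by $m\chi$.

We can also compute this action from the resolution $D\to J$. Since $H$
acts on $A/A_{\geq1}$ by $\epsilon$, it acts on the whole complex
\eqref{E2.1.2} by $\epsilon$. Hence $m\chi=\epsilon$, that is,
$\chi=\hdet$. Now \eqref{E2.1.1} follows from \eqref{E1.2.1}.
\end{proof}

The rank argument in the next lemma is that of \cite[Lemma 1.5(5)]{KZ}.

\begin{lemma}
\label{lem2.2}
For each $g\in G_0$ there is a nonzero homogeneous element $f_g$ with
$A_g=Rf_g=f_gR$. It is a free generator on each side, and every generator
on either side is a scalar multiple of it.
\end{lemma}

\begin{proof}
By Theorem \ref{thm2.1}(2), the summand $A_g$ of $_RA$ has a homogeneous
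basis. Right multiplication by a nonzero element of $A_{g^{-1}}$ embeds
$A_g$ in $_RR$. The noetherian module $_RR$ contains no copy of
$R\oplus R$, so the basis has a single element $f_g$.

Since $A$ is a domain, $f_gR$ is free and has the same Hilbert series as
$Rf_g$. So the inclusion $f_gR\subseteq A_g=Rf_g$ is an equality. Any
other generator differs from $f_g$ by a unit of $R$, and the units of a
connected graded domain are scalars.
\end{proof}

\begin{corollary}
\label{cor2.3}
Every power of $m$ lies in $G_0$. Consequently, parts {\rm(1)} and
{\rm(2)} of Theorem \ref{thm0.2} hold with $\jac:=f_m$ and
$\arr:=f_{m^{-1}}$.
\end{corollary}

\begin{proof}
The projection $p_\epsilon:A\to R$ is a nonzero element of $D_\epsilon$,
and $D_\epsilon=A_m\tau$ by \eqref{E2.1.1}. Thus $m$ belongs to the group
$G_0$. Now apply Lemma \ref{lem2.2} to $m$ and $m^{-1}$.
\end{proof}

\section{The Discriminant}
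\label{sec3}

To factor the Jacobian, we express the coefficient of $f_g$ in terms of
$\tau$.

\begin{lemma}
\label{lem3.1}
For every $g\in G_0$, we have $f_g\,f_{g^{-1}m}\eqk f_m$.
\end{lemma}

\begin{proof}
The product lies in $A_m$, so $f_gf_{g^{-1}m}=cf_m$ for a homogeneous
$c\in R$. Define $\varphi\in D$ by $p_g\cdot x=\varphi(x)f_g$. Then
$\varphi(f_g)=1$ and $\varphi(h\cdot x)=g(h)\varphi(x)$, so
$\varphi\in D_{g^{-1}}$ by \eqref{E2.0.1}. By \eqref{E2.1.1},
$\varphi=b\tau$ for some $b\in Rf_{g^{-1}m}$. Since $f_gR=Rf_g$, there is
$r\in R$ with $f_gb=rf_gf_{g^{-1}m}=rcf_m$. Therefore
$$1=\varphi(f_g)=\tau(f_gb)=r\,c\,\tau(f_m).$$
So $c$ is not in the ideal $R_{\geq1}$. Being homogeneous, it lies in
$\Bbbk^\times$.
\end{proof}

\begin{theorem}
\label{thm3.2}
Let $w:=f_{m^2}$.
\begin{enumerate}
\item[(1)]
$\arr\,w\eqk\jac\eqk w\,\arr$.
\item[(2)]
$\jac\,\arr\eqk\arr\,\jac$, and both products lie in $R$.
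\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $g=m^{-1}$ and then $g=m^2$ in Lemma \ref{lem3.1}.

(2) Both products lie in $A_\epsilon=R$, and part (1) gives
\[
\jac\,\arr\eqk(\arr\,w)\,\arr=\arr\,(w\,\arr)\eqk\arr\,\jac .\qedhere
\]
\end{proof}

This proves Theorem \ref{thm0.4} and completes the proof of Theorem
\ref{thm0.2}.

\section{Examples}
\label{sec4}

Here $\Bbbk={\mathbb C}$. The first example shows that Theorem
\ref{thm0.2}(3) is special to $\hdet$: for other $g\in G_0$, the elements
$f_g$ and $f_{g^{-1}}$ need not commute up to a scalar.

\begin{example}
\label{ex4.1}
We use the dual reflection group of \cite[Example 3.7]{KKZ2}; see also
\cite[Example 2.2(2)]{KZ}. Let
$$A=\Bbbk\langle x,y,z\rangle/(zx+xz,\ yx-zy,\ yz-xy),$$
graded by $G=\langle r,\rho\mid r^2=\rho^4=(r\rho)^2=1\rangle$ with
$x,y,z$ in degrees $r,r\rho,r\rho^2$. Hypotheses \ref{hyp0.1} hold for
$H=(\Bbbk G)^*$, and $R$ is the polynomial ring $\Bbbk[x^2,y^2,z^2]$.

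The components $A_\rho$ and $A_{\rho^{-1}}$ begin in degree two, so we
may take $f_\rho=xy$ and $f_{\rho^{-1}}=yx$. The relations give
$$f_\rho f_{\rho^{-1}}=xyzy=x^2y^2,\qquad
f_{\rho^{-1}}f_\rho=zyxy=z^2y^2,$$
and these two elements are linearly independent.
\end{example}

The Jacobian still exists when $A^H$ is only Artin-Schelter Gorenstein
\cite[Theorem 2.4]{KZ}; we have not reproved the results of \cite{KZ} in
that setting. The discussion following that theorem leaves open whether
the reflection arrangement exists as well. The second example shows that
it need not.

\begin{example}
\label{ex4.2}
Let $A=\Bbbk[x,y]$, and let $\omega$ be a primitive cube root of unity.
Let $H$ be the group algebra of the group generated by
$(x,y)\mapsto(\omega x,y)$ and $(x,y)\mapsto(-x,-y)$. Then $\hdet=\det$,
and $A^H=\Bbbk[x^6,x^3y,y^2]$ is a hypersurface, hence Gorenstein.

The space $A_{\hdet}$ is spanned by the monomials $x^iy^j$ with
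$i\equiv1\pmod3$ and $i+j$ even. It contains $xy$ and $x^4$, but no
common divisor of them. So it is not a cyclic $A^H$-module, although
$A_{\hdet^{-1}}=x^2A^H$ is.
\end{example}

\end{document}
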